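\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\aw}{\operatorname{aw}}

\title{Colorings of intervals with no rainbow 3-term arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\aw([n],3;t)$ be the least $r$ such that every $r$-coloring of $[n]$ using each color at least $t$ times has a rainbow $3$-term arithmetic progression. Berikkyzy, Schulte, and Young determined this number for $t=1$, where it is the anti-van der Waerden number. In this paper, we classify all colorings of an interval of integers, with any number of colors, that have no rainbow $3$-term progression. We use the classification to determine $\aw([n],3;t)$ for every $t$. If $\lambda=\max\{7/3,\,6t-5\}$, $n\ge 2t$, and $\lambda\, 3^{m-1}<n\le \lambda\, 3^{m}$, then
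\[
\aw([n],3;t)=\begin{cases} m+2, & \text{if } n=(2t-1)3^m,\\ m+3, & \text{otherwise.}\end{cases}
\]
\end{abstract}

\noindent{\bf Keywords.} arithmetic progression; rainbow coloring; anti-van der Waerden number; Gallai partition.

\section{Introduction}

An \emph{interval} is a finite or infinite set of consecutive integers. We write $[p,q]$ and $(p,q)$ for closed and open intervals of integers, and $[n]=[1,n]$. A \emph{$3$-AP} is a set $\{x,x+u,x+2u\}$ with $u\ne0$. It is \emph{rainbow} under a coloring $c$ if its terms have three different colors, and $c$ is \emph{rainbow-free} if no $3$-AP is rainbow. An $r$-coloring is \emph{exact} if it uses all $r$ colors.

For $t\ge1$, let $\aw([n],3;t)$ be the least $r\ge1$ for which $[n]$ has no rainbow-free $r$-coloring using each color at least $t$ times. The \emph{anti-van der Waerden number} $\aw([n],3)$ is the case $t=1$.

Earlier work gives two ways to force a rainbow $3$-AP. The first is to use many colors. Butler et al.\ \cite{Butler} proved that $\aw([n],3)=\Theta(\log n)$. Berikkyzy, Schulte, and Young \cite{BSY} found the exact value: if $7\cdot3^{m-2}<n\le 7\cdot 3^{m-1}$, then it is $m+2$ for $n=3^m$ and $m+3$ for all other $n$. The corresponding problem in finite abelian groups is treated in \cite{Butler,Y}.

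The second way is to use three colors, each of them often. Axenovich and Fon-Der-Flaass \cite{AF}, proving a conjecture of Jungi\'c, Licht, Mahdian, Ne\v{s}et\v{r}il, and Radoi\v{c}i\'c \cite{J}, showed that three color classes of size more than $(n+4)/6$ force a rainbow $3$-AP in $[n]$.

These results bound parameters of rainbow-free colorings but do not describe the colorings. For complete graphs there is such a description, due to Gallai \cite{Gallai}: an edge coloring with no rainbow triangle is built by repeated substitution from colorings with at most two colors. Montejano and Serra \cite{MS} used inverse theorems for sumsets to describe the rainbow-free $3$-colorings of abelian groups of odd order, and of cyclic groups. In odd order, up to translation, one color lies in a proper subgroup $H$, and the coloring outside $H$ is $H$-periodic and invariant under doubling and negation. For $[n]$, Li, Broersma, and Wang \cite{LBW} showed that a typical rainbow-free coloring uses only two colors.

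Our main result describes every rainbow-free coloring of every interval. For odd $d\ge3$, a \emph{pattern modulo $d$} is a function $\varphi:\z\setminus d\z\to\{\text{red},\text{blue}\}$ satisfying
\[
\varphi(x+d)=\varphi(2x)=\varphi(x).
\]
A pattern may be constant. When two of the colors used on an interval $I$ have been named red and blue, $X$ denotes the set of integers in $I$ that are neither red nor blue. An integer $x\in I\setminus X$ is \emph{tied} if there is $p\in X$ such that $x\equiv p\pmod 2$ or $2x-p\in I$.

\begin{theorem}\label{structure}
Let $c$ be a coloring of an interval $I$ that uses at least three colors. Then $c$ is rainbow-free if and only if its colors can be named so that one of the following holds.
\begin{itemize}
\item[\rm(A)] The only colors are red, blue, and green. There is exactly one green integer $p$, and each of the equations $c(p+u)=c(p-u)$ and $c(p+u)=c(p+2u)$ holds whenever both of its sides are defined.
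\item[\rm(B)] The only colors are red, blue, and green. Each blue integer exceeds each green integer by a positive odd number. If $g$ is the largest green integer and $b$ is the smallest blue integer, then $2g-b\notin I$ and $2b-g\notin I$.
\item[\rm(C)] There are an odd $d\ge 3$, a pattern $\varphi$ modulo $d$, and a residue class $P=I\cap(a+d\z)$ such that
\begin{itemize}
\item[\rm(C1)] $X\subseteq P$, and the restriction of $c$ to $P$ is rainbow-free;
\item[\rm(C2)] $c(x)=\varphi(x-a)$ for every tied $x\in I\setminus P$;
\item[\rm(C3)] $c(p-u)=c(p+u)$ whenever $p\in X$ and $p-u,\,p+u\in I\setminus P$.
\end{itemize}
\end{itemize}
If $c$ is rainbow-free and uses at least four colors, then {\rm(C)} holds and every $x\in I\setminus P$ is tied.
\end{theorem}

For finite $I$, the progression $P$ is a copy of a shorter interval, so Theorem \ref{structure} generates all rainbow-free colorings recursively. Alternative (C) is the counterpart of the description in \cite{MS}. The theorem gives the exact trade-off between the number of colors and the size of the smallest color class.

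\begin{theorem}\label{threshold}
Let $n,t\ge1$ and $r\ge2$, and put $\lambda=\max\{7/3,\,6t-5\}$. There is a rainbow-free $r$-coloring of $[n]$ using each color at least $t$ times if and only if
\[
n\ge \lambda\,3^{r-3}+1\qquad\text{and}\qquad n\ne(2t-1)3^{r-2}.
\]
Consequently, if $n\ge2t$ and $m$ is the integer with $\lambda\,3^{m-1}<n\le\lambda\,3^m$, then
\[
\aw([n],3;t)=\begin{cases} m+2, & \text{if } n=(2t-1)3^m,\\ m+3, & \text{otherwise.}\end{cases}
\]
\end{theorem}

The case $t=1$ is the formula of \cite{BSY}, and the case $r=3$ is the sharp three-color threshold of \cite{AF,J}. To our knowledge, all cases with $r\ge4$ and $t\ge2$ are new. In particular, the critical density of the smallest of $r$ color classes is $1/(2\cdot3^{r-2})$. Table \ref{values} lists some values.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
$t\setminus r$ & $3$ & $4$ & $5$\\\hline
$1$ & $n\ge4$ & $n\ge 8,\ n\ne9$ & $n\ge22,\ n\ne27$\\
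$2$ & $n\ge8,\ n\ne9$ & $n\ge22,\ n\ne27$ & $n\ge64,\ n\ne81$\\
$3$ & $n\ge14,\ n\ne15$ & $n\ge40,\ n\ne45$ & $n\ge118,\ n\ne135$
\end{tabular}
\caption{\label{values}The $n$ for which $[n]$ has a rainbow-free $r$-coloring with all classes of size at least $t$.}
\end{table}

We also count the extremal colorings for $\aw([n],3)$ between each jump and the next power of $3$.

\begin{corollary}\label{extremal}
If $m\ge2$ and $7\cdot3^{m-2}<n<3^m$, then up to renaming the colors, $[n]$ has exactly $\min\{n-7\cdot3^{m-2},\,3^m-n\}$ rainbow-free exact $(m+2)$-colorings.
\end{corollary}

The proofs are self-contained and use no computer search. The device of passing to a shortest interval with a given number of colors comes from \cite{BSY,Butler}, and the constructions for Theorem \ref{threshold} combine colorings from \cite{BSY,Butler,J}. Section \ref{sec:lem} contains the lemmas, Section \ref{sec:structure} proves Theorem \ref{structure}, and Section \ref{sec:threshold} proves Theorem \ref{threshold} and Corollary \ref{extremal}.

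\section{Lemmas}\label{sec:lem}

In this section, $c$ is a rainbow-free coloring of an interval $I$. We translate and reflect $I$ freely. We constantly use the following rule: if one term of a $3$-AP differs in color from both other terms, then those two terms have the same color. The \emph{odd part} of a positive integer is its largest odd divisor.

\begin{lemma}\label{parity}
If two colors occur in an interval $J\subseteq I$, then the integers of $J$ having these colors do not all have the same parity.
\end{lemma}

\begin{proof}
Otherwise, take a closest pair in $J$ with one integer of each color. Its midpoint is an integer having neither color, which gives a rainbow $3$-AP.
\end{proof}

A pattern $\varphi$ modulo $d$ is \emph{primitive} if there is no integer $e\notin d\z$ such that $\varphi(x+e)=\varphi(x)$ whenever both sides are defined.

\begin{lemma}\label{reduce}
Let $\varphi$ be a pattern modulo $d$. There is a divisor $d'\ge3$ of $d$ such that the restriction of $\varphi$ to $\z\setminus d'\z$ is a constant or primitive pattern modulo $d'$.
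\end{lemma}

\begin{proof}
Suppose that $\varphi$ is not primitive. Take $e$ as in the definition and let $h=\gcd(d,e)<d$. If $h=1$, then $e,2e,\dots,(d-1)e$ represent all nonzero residues modulo $d$, so $\varphi$ is constant. Otherwise $h\ge3$. For $x\notin h\z$, the integers $x+ke$ avoid $d\z$ and represent all residues modulo $d$ that are congruent to $x$ modulo $h$. Hence $\varphi$ restricts to a pattern modulo $h$, and we finish by induction on $d$.
\end{proof}

The next two lemmas describe $c$ on one gap and on two adjacent gaps.

\begin{lemma}\label{onegap}
Let $p<q$ be in $I$, and suppose that neither $c(p)$ nor $c(q)$ occurs in $(p,q)$. Let $d$ be the odd part of $q-p$. There is a coloring $\chi$ of $\z$ with $\chi(u+d)=\chi(2u)=\chi(u)$ for all $u$, such that $c(p+u)=\chi(u)$ for $0<u<q-p$. If $q-p$ is odd, then $\chi(0)$ may be chosen arbitrarily.
\end{lemma}

\begin{proof}
Write $N=q-p=2^kd$, and regard $f(u)=c(p+u)$, for $0<u<N$, as a function on the nonzero residues modulo $N$. Use the $3$-AP $\{p,p+u,p+2u\}$ if $u<N/2$, and $\{p+2u-N,p+u,q\}$ if $u>N/2$. These show that $f(2u)=f(u)$ whenever $2u\not\equiv0\pmod N$.

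If $d\nmid u$, then $f(u)=f(2^ku)$, which depends only on $u$ modulo $d$. If $d\mid u$, then $N$ is even and repeated doubling takes $u$ to $N/2$, so $f(u)=f(N/2)$. Thus $f$ extends to the required $\chi$. When $N$ is odd, nothing restricts the common value of $\chi$ on $d\z$.
\end{proof}

\begin{lemma}\label{twogaps}
Let $p<q<s$ be in $I$, and suppose that none of $c(p),c(q),c(s)$ occurs in $(p,q)\cup(q,s)$. There is a coloring $\chi$ of $\z$ having both $q-p$ and $s-q$ as periods, such that $c(x)=\chi(x-q)$ for all $x\in(p,q)\cup(q,s)$, except possibly for $x=(p+q)/2$ and $x=(q+s)/2$.
\end{lemma}

\begin{proof}
We may assume that $p=-a$, $q=0$, and $s=b$, with $a\le b$. Let $d$ be the odd part of $a$. Lemma \ref{onegap} gives $\chi$ with $\chi(u+d)=\chi(2u)=\chi(u)$ and $c=\chi$ on $(-a,0)$. If $a$ is odd and $a<b$, choose $\chi(0)=c(a)$. The $3$-APs $\{-a,(w-a)/2,w\}$ and $\{0,(w-a)/2,w-a\}$ give
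\begin{equation}\label{shift}
c(w)=c(w-a)\qquad\text{if } 0<w<b,\quad w\ne a,\quad w\equiv a \pmod 2.
\end{equation}

For $0<w<a$ we have $c(w)=c(-w)=\chi(-w)$. If also $w\equiv a\pmod2$, then \eqref{shift} yields $\chi(-w)=\chi(w)$. These integers $w$ and their negatives represent every nonzero residue modulo $d$. Hence $\chi(-u)=\chi(u)$ for all $u$, and $c=\chi$ on $(-a,a)\setminus\{0\}$. This proves the lemma if $a=b$, so assume $a<b$. We make three observations.

\medskip
\noindent\textit{(i) If $0<w<b$, and $a$ is odd or $w$ is even, then $c(w)=\chi(w)$.}

This is known for $w<a$. For $w=a$, it holds by the choice of $\chi(0)$ if $a$ is odd, and because $c(a)=c(a/2)$ if $a$ is even. For $w>a$, use induction on $w$. If $w\equiv a\pmod 2$, apply \eqref{shift} and note that $w-a$ is even. Otherwise $a$ is odd and $w$ is even, and we apply $c(w)=c(w/2)$.

\medskip
\noindent\textit{(ii) The integer $b$ is a period of $\chi$.}

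Let $v\notin d\z$. Choose $u\in(-a,a)$ with $u\equiv v\pmod d$, such that $u\equiv -b\pmod2$ if $a$ is odd and $u\equiv-b\pmod4$ if $a$ is even. This is possible by the Chinese remainder theorem: the interval $[-a+1,a]$ has at least $2d$ elements in the first case and at least $4d$ in the second, and $a\not\equiv v\pmod d$. Observation \textit{(i)} applies to $w=(u+b)/2$, so the $3$-AP $\{u,w,b\}$ gives
\[
\chi(v)=c(u)=c(w)=\chi(w)=\chi(u+b)=\chi(v+b).
\]
Applying this along $b,2b,3b,\dots$, up to the first multiple of $d$, also gives $\chi(b)=\chi(0)$.

\medskip
\noindent\textit{(iii) If $0<w<b$ and $w\ne b/2$, then $c(w)=\chi(w)$.}

Use induction on $w$. If $w<b/2$, then $c(w)=c(2w)=\chi(w)$ by \textit{(i)}. If $w>b/2$, then $c(w)=c(2w-b)$. We have $c(2w-b)=\chi(2w-b)$, by \textit{(i)} if $b$ is even and by induction if $b$ is odd. Finally, $\chi(2w-b)=\chi(w)$ by \textit{(ii)}.
\end{proof}

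The remaining lemmas deduce (C) from information about part of $I$.

\begin{lemma}\label{tails}
Let $\varphi$ be a pattern modulo $d$. Suppose that $|X|\ge2$, that $X\subseteq d\z$, and that $c(x)=\varphi(x)$ for every $x\notin d\z$ lying between two elements of $X$. Then {\rm(C)} holds.
\end{lemma}

\begin{proof}
Take $a=0$. Conditions (C1) and (C3) are immediate, since $c$ is rainbow-free.

We first show that $c(x)=\varphi(x)$ if $x\in I\setminus d\z$ has the same parity as some element of $X$. By symmetry, we may assume that $X$ has a largest element $q$ and that $x>q$. We use induction on $x$.

If $X$ contains both parities, choose $p\in X$ with the parity of $x$. Then $y=(p+x)/2$ lies in $(p,x)\setminus d\z$, so $c(x)=c(y)=\varphi(y)=\varphi(x)$. If all elements of $X$ have the same parity, choose $p\in X$ with $p<q$, and again put $y=(p+x)/2\notin d\z$. The $3$-APs $\{p,y,x\}$ and $\{q,y,x+p-q\}$ give $c(x)=c(x+p-q)$. The integer $x+p-q$ lies in $(p,x)$ and is congruent to $x$ modulo $2d$, so its color is $\varphi(x)$.

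For any other tied $x\notin d\z$, there is $p\in X$ with $2x-p\in I$. As $2x-p$ has the parity of $p$, we get $c(x)=c(2x-p)=\varphi(2x-p)=\varphi(x)$. This proves (C2).
\end{proof}

\begin{lemma}\label{primitive}
Let $\varphi$ be a primitive pattern modulo $d$. Suppose that $p<q$ are consecutive elements of $X$, that both lie in $d\z$, and that $c=\varphi$ on $(p,q)\setminus d\z$. Then {\rm(C)} holds.
\end{lemma}

\begin{proof}
Suppose that $X$ has a next element $s>q$, and take $\chi$ from Lemma \ref{twogaps}. If $(p+q)/2$ is an integer, then it lies in $d\z$. Thus $\chi=\varphi$ on $(p-q,0)\setminus d\z$. Both functions have period $q-p$, so $\chi=\varphi$ on $\z\setminus d\z$.

Since $s-q$ is a period of $\chi$ and $\varphi$ is primitive, $s\in d\z$. Hence $(q+s)/2$ also lies in $d\z$ if it is an integer, and $c=\varphi$ on $(q,s)\setminus d\z$. So the pair $q,s$ satisfies the hypotheses of the lemma. Repeating this argument in both directions verifies the hypotheses of Lemma \ref{tails}.
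\end{proof}

\begin{lemma}\label{constant}
Let $d\ge3$ be odd, and let $W\subseteq I$ be an interval such that $W\setminus d\z$ is entirely red. Suppose that one of the following holds.
\begin{itemize}
\item[\rm(a)] At least three colors other than red occur in $W$.
\item[\rm(b)] The only colors of $c$ are red, blue, and green. The interval $W$ contains at least two blue integers, at least two green integers, and a $3$-AP with both a blue term and a green term.
\end{itemize}
Then {\rm(C)} holds for some naming of the colors.
\end{lemma}

\begin{proof}
Let $J$ be the largest interval with $W\subseteq J\subseteq I$ such that $J\setminus d\z$ is entirely red. If $J=I$, then (C) holds with the constant red pattern, so assume $J\ne I$.

Let $x\in I\setminus J$ be adjacent to $J$. Then $x\notin d\z$ and $x$ is not red. If $y\in J$ is neither red nor colored $c(x)$, then $y\in d\z$ and
\begin{equation}\label{boundary}
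y\not\equiv x\pmod 2\qquad\text{and}\qquad 2y-x\notin J.
\end{equation}
Indeed, otherwise $(x+y)/2$ or $2y-x$ lies in $J\setminus d\z$, is red, and forms a rainbow $3$-AP with $x$ and $y$. Under (a), the first part of \eqref{boundary} contradicts Lemma \ref{parity}. So (b) holds.

By symmetry, assume that $x$ is blue and lies to the right of $J$. By \eqref{boundary}, $J$ is bounded below, say $J=(x',x)$. Moreover, the green integers $y\in J$ all have the same parity and satisfy $2y\le x+x'$.

\medskip
\noindent\textit{(i) No element of $I$ lies to the left of $J$.}

Otherwise $x'\in I$, and \eqref{boundary} applies to $x'$. If $x'$ is blue, then each green $y\in J$ also satisfies $2y\ge x+x'$. This is impossible, as there are two such integers. So $x'$ is green, and the blue integers $y\in J$ all have the same parity and satisfy $2y\ge x+x'$. Within $J$, every green integer therefore precedes every blue integer, and the two colors have opposite parities by Lemma \ref{parity}.

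The $3$-AP in (b) has no red term. Its end terms have the same parity, hence the same color, and its middle term has the other color. This contradicts the order of the green and blue integers.

\medskip
\noindent\textit{(ii) No green integer lies to the right of $J$.}

Let $p<q$ be the two largest green integers in $J$. There is a blue integer $b\in(q,x)$. To see this, take any blue $y\in J$. If $y<q$, then $2q\le x+x'$ gives $2q-y\in(q,x)$, and $2q-y$ can be neither red nor green.

Suppose that there is a next green integer $s>q$, so that $s>x$, and take $\chi$ from Lemma \ref{twogaps}. As in the proof of Lemma \ref{primitive}, $\chi$ is red on $\z\setminus d\z$. Since $x$ is blue and $x-q\notin d\z$, we must have $x=(q+s)/2$. It follows that $s-q=2(x-q)\notin d\z$. Also $b\ne x$, so $\chi(b-q)$ is blue. But $b-q\in d\z$, so $\chi\big((b-q)+(s-q)\big)$ is red. This is impossible because $s-q$ is a period of $\chi$.

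\medskip
By \textit{(i)} and \textit{(ii)}, the set $X$ of green integers lies in $J\cap d\z$. Now apply Lemma \ref{tails} with the constant red pattern.
\end{proof}

\section{Proof of Theorem \ref{structure}}\label{sec:structure}

We first check that each alternative gives a rainbow-free coloring. Under (A), a rainbow $3$-AP would contain $p$, and then its other two terms would have the same color.

Under (B), let $y$ be green and $z$ be blue. Then $(y+z)/2$ is not an integer, while $2y-z\le 2g-b$ and $2z-y\ge2b-g$ lie outside $I$. So no $3$-AP in $I$ contains both $y$ and $z$.

Under (C), a rainbow $3$-AP has a term $p\in X\subseteq P$. Since $d$ is odd, a $3$-AP with two terms in $P$ lies entirely in $P$. By (C1), the other two terms are therefore outside $P$. By (C3), $p$ is not the middle term. So the other terms are $x$ and $2x-p$ for some $x$. Both are tied, and both have color $\varphi(x-a)$ by (C2), a contradiction.

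\medskip
Conversely, let $c$ be rainbow-free. If it uses at least four colors, then $X$ contains both parities by Lemma \ref{parity}, so every element of $I\setminus X$ is tied. It remains to prove that (A), (B), or (C) holds.

Suppose that, for some naming of the colors, $p<q$ are consecutive elements of $X$ and both red and blue occur in $(p,q)$. By Lemma \ref{onegap}, the odd part of $q-p$ is at least $3$. Lemmas \ref{onegap} and \ref{reduce} give an odd divisor $d\ge3$ of $q-p$ and a constant or primitive pattern $\varphi$ modulo $d$, such that $c(x)=\varphi(x-p)$ on $(p,q)\setminus(p+d\z)$. If $\varphi$ is primitive, then Lemma \ref{primitive} gives (C). We may therefore assume that, for every such naming and every such pair $p,q$,
\begin{equation}\label{mono}
(p,q)\setminus(p+d\z)\ \text{ is monochromatic for some odd divisor $d\ge3$ of $q-p$.}
\end{equation}

\textit{Case 1.} Suppose that $c$ uses at least four colors. Let $[p,q]$ be a shortest subinterval containing at least four colors. Each endpoint is uniquely colored within $[p,q]$, and $(p,q)$ contains exactly two colors. Name them red and blue. By \eqref{mono}, Lemma \ref{constant}(a) applies to $W=[p,q]$, after a translation and possibly an exchange of red and blue. Thus (C) holds.

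\medskip
\textit{Case 2.} Suppose that $c$ uses exactly three colors. If some color is used only once, then (A) holds. So assume that each color is used at least twice.

Let $p<q$ be consecutive integers of one color class, say green, with both other colors occurring between them. Let red be the color in \eqref{mono}. A blue integer $y\in(p,q)$ and a nearest endpoint $z\in\{p,q\}$ give a $3$-AP $\{z,y,2y-z\}$ in $[p,q]$. If $(p,q)$ contains two blue integers, then Lemma \ref{constant}(b) gives (C). If $y$ is the only one, then $2y-z$ is green, so $y=(p+q)/2$. Hence we may assume the following.
\begin{itemize}
\item[$(*)$] If both other colors occur between two consecutive integers of one color class, then one of those colors occurs there only at the midpoint.
\end{itemize}

Take a shortest subinterval containing all three colors. We may assume that it is $[0,m]$, with $0$ green, $m$ blue, and $(0,m)$ red. Since $\{0,m/2,m\}$ cannot be a rainbow $3$-AP, $m$ is odd and $m\ge3$.

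Suppose that some green integer exceeds $m$. As $1$ and $2$ are red, $(*)$ shows that $2m$ is green and $(m,2m)$ is red. A second blue integer lies outside $[0,2m]$. If it exceeds $2m$, then $(*)$ shows that $3m$ is blue and $(2m,3m)$ is red. If it is negative, then $(*)$ shows that $-m$ is blue and $(-m,0)$ is red. Thus Lemma \ref{constant}(b) applies with $d=m$ and with $W=[0,3m]$ or $W=[-m,2m]$. The argument is symmetric if some blue integer is negative.

We may now assume that $0$ is the largest green integer and $m$ is the smallest blue integer. Let $-j$ be the second largest green integer, and let $m+k$ be the second smallest blue integer. Apart from these four integers, $[-j,m+k]$ is red.

If $j$ is odd, then the midpoint of $-j$ and $m$ is not red, so it is $0$ and $j=m$. Likewise, if $k$ is odd, then $k=m$. Suppose that $j=m$ and $k$ is even. Then the midpoint $k/2$ of $-m$ and $m+k$ is not red, so $k=2m$. This makes $\{0,m,2m\}$ rainbow, a contradiction. By symmetry, we cannot have $k=m$ with $j$ even. If $j=k=m$, then Lemma \ref{constant}(b) applies with $d=m$ and $W=[-m,2m]$.

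Finally, suppose that $j$ and $k$ are both even. Every $x\in I\cap(0,j)$ is red, since $c(x)=c(-x)$. If $j\in I$, then $c(j)=c(j/2)$ is red. For even $x\in I$ with $x>j$, the $3$-APs $\{-j,(x-j)/2,x\}$ and $\{0,(x-j)/2,x-j\}$ give $c(x)=c(x-j)$. So every positive even integer in $I$ is red. It follows that all blue integers are odd. Also $2m\notin I$, as otherwise $\{0,m,2m\}$ is rainbow. By the symmetry $x\mapsto m-x$, all green integers are even and $-m\notin I$. Thus (B) holds. \qed

\section{Proof of Theorem \ref{threshold}}\label{sec:threshold}

Fix $t$, and define
\[
L_r=\lambda\,3^{r-3}\qquad\text{and}\qquad E_r=(2t-1)3^{r-2}.
\]
Then $L_r<E_r<\frac53L_r$. Call $n$ \emph{$r$-admissible} if $n\ge L_r+1$ and $n\ne E_r$. Call $n$ \emph{$r$-colorable} if $[n]$ has a rainbow-free $r$-coloring using each color at least $t$ times. We show by induction on $r$ that these properties are equivalent. For $r=2$, each of them says that $n\ge2t$.

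\medskip
We begin with the constructions. Let $r\ge3$ and let $n$ be $r$-admissible. Two cases are handled directly.
\begin{itemize}
\item Let $t\ge2$, $r=3$, and $n=6t-4$. Color $1,3,\dots,2t-1$ green, color $4t-2,4t,\dots,6t-4$ blue, and color the rest red, as in \cite{J}. This coloring satisfies (B).
\item Let $t=1$, $r=4$, and $n=8$. Use the special coloring of \cite{BSY}, whose classes are
\begin{equation}\label{special}
\{1\},\quad\{2,3,5\},\quad\{4,6,7\},\quad\{8\}.
\end{equation}
This coloring satisfies (C) with $d=7$ and $a=1$.
\end{itemize}

In every other case there is an $(r-1)$-admissible $h\in\{\lfloor n/3\rfloor,\lceil n/3\rceil\}$. If $n>E_r$, take $h=\lceil n/3\rceil$. If $n<E_r$, then either $t\ge2$ and $r\ge4$, or $t=1$ and $r\ge5$. So $L_{r-1}$ is an integer and $E_{r-1}-L_{r-1}\ge2$, and we take $h=\min\{\lceil n/3\rceil,E_{r-1}-1\}$.

Following \cite{Butler}, choose a residue class modulo $3$ with exactly $h$ elements in $[n]$. Color it with $r-1$ colors by induction, and give all other integers one new color. This coloring satisfies (C), and the new color is used $n-h\ge2h-2\ge t$ times. Hence $n$ is $r$-colorable. When $t=1$, we may start from a $2$-coloring with a class of size one. The construction keeps such a class, so it also gives the unitary extremal colorings obtained in \cite{BSY}.

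\medskip
For the converse, let $c$ be a rainbow-free $r$-coloring of $[n]$, with $r\ge3$, using each color at least $t$ times. We need two observations about a \emph{nonconstant} pattern $\varphi$ in (C).

\medskip
\noindent\textit{(i) Either $d\in\{7,9\}$ or $d\ge15$. If $d=9$, then $\varphi$ is constant on $\z\setminus3\z$.}

This holds because $2$ is a primitive root modulo $3$, $5$, $9$, $11$, and $13$.

\medskip
\noindent\textit{(ii) If $d=7$ and $X$ contains both parities, then $X=\{1,n\}$ and $n\equiv1\pmod7$.}

The orbits of doubling on the nonzero residues modulo $7$ are $\{1,2,4\}$ and $\{3,5,6\}$, so $\varphi(1)\ne\varphi(-1)$. Every integer outside $P$ is tied. Thus (C2) and (C3) exclude any $p\in X$ with $1<p<n$.

\medskip
Suppose first that $r=3$. If $t=1$, then clearly $n\ge4$, as required. For $t\ge2$, we must show that $n=6t-4$ or $n\ge6t-2$. Alternative (A) cannot hold.

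If (B) holds, write $n+1=g+(b-g)+(n+1-b)$. The first and last summands are at least $2t-1$. The middle summand is odd and is at least as large as each of the others. If it equals $2t-1$, then $n=6t-4$. Otherwise it is at least $2t+1$, and $n\ge6t-2$.

Suppose that (C) holds with $\varphi$ nonconstant. If $d\ge9$, or if all elements of $X$ have the same parity, then elements of $X$ differ by at least $9$. This gives $n\ge9(t-1)+1\ge6t-2$. Otherwise \textit{(i)} and \textit{(ii)} give $t=2$ and $n\equiv1\pmod7$, so $n=8$ or $n\ge15$.

Suppose that (C) holds with $\varphi$ constant, say red. If all blue integers lie in $P$, then $|P|\ge2t$ and $n\ge3(2t-1)+1=6t-2$. Otherwise there is a blue $x\notin P$, and $x$ is not tied. Then all elements of $X$ have the same parity, so $p=\min X$ and $q=\max X$ satisfy $q-p\ge6(t-1)$. Every element of $[p,q]\setminus X$ is tied, so by symmetry we may assume $x>q$. If $2q-x\ge p$, then $2q-x$ is red by (C2), contrary to (C3). Hence $x-q>q-p$, and $n\ge12(t-1)+2\ge6t-2$.

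\medskip
Now suppose that $r\ge4$. By Theorem \ref{structure}, (C) holds and $c(x)=\varphi(x-a)$ for all $x\in[n]\setminus P$. By \textit{(i)}, if $d=9$ we may replace $\varphi$ by a constant pattern modulo $3$, enlarging $P$ accordingly.

Let $k\in\{1,2\}$ be the number of colors used by $\varphi$. Then $P$ contains $r-k$ entire color classes. Merging colors creates no rainbow $3$-AP, so $|P|$ is $(r-k)$-colorable. By induction, $|P|$ is $(r-k)$-admissible. By \textit{(i)}, one of the following cases occurs.

\medskip
\textit{Case 1:} $k=1$ and $d=3$. Then $n-1\ge3(|P|-1)\ge L_r$. If $n=E_r$, then $|P|=E_{r-1}$, which is not $(r-1)$-admissible. So $n$ is $r$-admissible.

\medskip
\textit{Case 2:} $d\ge5\cdot3^{k-1}$. Then
\[
n-1\ge d(|P|-1)\ge5\cdot3^{k-1}L_{r-k}=\tfrac53L_r>E_r,
\]
so $n$ is $r$-admissible.

\medskip
\textit{Case 3:} $k=2$ and $d=7$. By Lemma \ref{parity} and \textit{(ii)}, $X=\{1,n\}$ and $n\equiv1\pmod7$. Hence $r=4$, $t=1$, $n\ge8$, and $n\ne9$. So $n$ is $r$-admissible.

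\medskip
This proves the first assertion. The number $L_r$ is an integer unless $r=2$ or $(t,r)=(1,3)$, and in those cases $\lceil L_r\rceil=E_r$. Thus $n$ is $r$-admissible exactly when $n>L_r$ and $n\ne E_r$. The integer $m$ in the theorem satisfies $m\ge0$ and $L_{m+2}<n\le L_{m+3}$. Since $E_r<L_{r+1}$, the integer $n$ is $r$-colorable for every $r\le m+1$. It is not $(m+3)$-colorable, and it is $(m+2)$-colorable exactly when $n\ne(2t-1)3^m$. This gives the formula for $\aw([n],3;t)$. \qed

\begin{proof}[Proof of Corollary \ref{extremal}]
Apply the three cases above with $t=1$ and $r=m+2$. Case 2 does not occur, since $n<E_r$. If $m=2$, then $n=8$. Case 1 would require $|P|\ge4$, so Case 3 occurs and the coloring is \eqref{special}.

If $m\ge3$, then Case 1 occurs. As $|P|$ is $(m+1)$-admissible and $|P|\le3^{m-1}$, we have $7\cdot3^{m-3}<|P|<3^{m-1}$. In particular, $|P|$ is not $(m+2)$-colorable, so the color used outside $P$ does not occur in $P$.

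By induction on $m$, the coloring has the following form. Some residue class $a+3^{m-2}\z$ has exactly eight elements in $[n]$, and these are colored as in \eqref{special}. Every other $x$ receives one of $m-2$ further colors, according to the exponent of $3$ in $x-a$.

Conversely, each such residue class gives a rainbow-free exact $(m+2)$-coloring, by repeated use of (C). Different classes give different colorings, since the two uniquely colored integers lie in the class. Finally, the number of residue classes modulo $3^{m-2}$ with exactly eight elements in $[n]$ is $\min\{n-7\cdot3^{m-2},\,3^m-n\}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AF} M. Axenovich and D. Fon-Der-Flaass. On rainbow arithmetic progressions. \emph{Electron. J. Combin.} 11(1) (2004), \#R1.

\bibitem{BSY} Z. Berikkyzy, A. Schulte, and M. Young. Anti-van der Waerden numbers of 3-term arithmetic progressions. arXiv:1604.08819, 2016.

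\bibitem{Butler} S. Butler, C. Erickson, L. Hogben, K. Hogenson, L. Kramer, R. L. Kramer, J. C.-H. Lin, R. R. Martin, D. Stolee, N. Warnberg, and M. Young. Rainbow arithmetic progressions. \emph{J. Comb.} 7 (2016), 595--626.

\bibitem{Gallai} T. Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{J} V. Jungi\'c, J. Licht (Fox), M. Mahdian, J. Ne\v{s}et\v{r}il, and R. Radoi\v{c}i\'c. Rainbow arithmetic progressions and anti-Ramsey results. \emph{Combin. Probab. Comput.} 12 (2003), 599--620.

\bibitem{LBW} X. Li, H. Broersma, and L. Wang. Integer colorings with no rainbow 3-term arithmetic progression. \emph{Electron. J. Combin.} 29(2) (2022), \#P2.28.

\bibitem{MS} A. Montejano and O. Serra. Rainbow-free 3-colorings of abelian groups. \emph{Electron. J. Combin.} 19(1) (2012), \#P45.

\bibitem{Y} M. Young. Rainbow arithmetic progressions in finite abelian groups. arXiv:1603.08153, 2016.

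\end{thebibliography}

\end{document}
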